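\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\epsilon}
\newcommand{\din}{d^{\mathrm{in}}}
\newcommand{\dout}{d^{\mathrm{out}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\kl}{kl}

\title{Sharp Conditions for Strong Consistency of Spectral Clustering\\ on Hierarchical Stochastic Block Models}
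\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lei, Li and Lou proved that the Fiedler vector of the unnormalized Laplacian recovers the first split of a hierarchical stochastic block model exactly. They assumed a density gap, limited degree variation, and communities of linear size. We remove the last two assumptions and weaken the first, so that the probabilities at the top of the hierarchy may be of order $\log n/n^2$ instead of $\log n/n$. Our theorem bounds the relative error of every entry of the Fiedler vector, with universal constants, for all trees and community sizes. For communities of linear size it has three conditions, and none of them can be relaxed by more than a constant factor. When the smallest expected degree is logarithmic, we also find the sharp threshold of the method. For unequal splits it includes a localization transition that the balanced threshold does not reveal.
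\end{abstract}

\section{Introduction}

Communities in a network are often nested, and the levels of the nesting have very different densities. A researcher has many coauthors in her own group and a few in neighboring fields, but most researchers have none in a distant discipline. The top of such a hierarchy is invisible from a typical node. It appears only after the edges of whole groups are pooled.

A standard way to estimate the hierarchy is to split the network by the signs of the Fiedler vector and to recurse. Balakrishnan et al.\ \cite{BXKS} analyzed this method on dense networks. Li et al.\ \cite{Li} and Lei \cite{Lei} treated an adjacency-based variant on sparse networks with a balanced tree. Lei, Li and Lou \cite{LLL} obtained the guarantee for the Fiedler vector on sparse networks with general trees. Their main theorem assumes that all communities have linear size, that the largest and smallest expected degrees are not too far apart, and that the population eigengap is at least logarithmic. They asked whether the condition on degrees is needed. The condition on the eigengap is also restrictive, since it excludes the situation described above.

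In this paper we prove strong consistency with no condition on degree variation, no bound on the number of communities or on their imbalance, and an eigengap that may be as small as $\log n/n$. The result separates two sources of error. Noise at a single node has to be small compared with the degree of that node. Only noise pooled over a community has to be small compared with the eigengap. We show that the resulting conditions are tight, and we compute the exact threshold in the logarithmic regime.

The proof rests on (1) a comparison of the sample and population Laplacians as quadratic forms, and (2) a coupling that turns this comparison into entrywise bounds. The coupling takes the place of the usual leave-one-out argument.

\subsection{Notation}
We write $\be_i$ for the canonical basis vectors, $\one_U$ for the indicator of a set $U$, and $v_U$ for the vector $v$ with its entries outside $U$ set to zero. The spectral norm is $\|\cdot\|$, and $X_i$ is the $i$-th row of a matrix $X$, viewed as a column vector. For a pair $e=\{i,j\}$ with $i<j$, put $\nabla_ev=v_i-v_j$. The Laplacian with weights $(c_e)$ is the symmetric matrix of the form $\sum_ec_e(\nabla_ev)^2$. We abbreviate $\E[Z1_{\cS}]$ to $\E[Z;\cS]$. The symbols $\lesssim,\gtrsim,\asymp$ hide constant factors.

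\section{A Hierarchical Stochastic Block Model}

\subsection{Model formulation}
In the general binary tree stochastic block model (BTSBM) of \cite{CMN,BXKS,LLL}, each node $s$ of a binary tree carries a set $\G_s$ of $n_s$ units and a probability $p_s$. The root $\emptyset$ carries $\{1,\dots,n\}$, and the two children of $s$ partition $\G_s$. Edges are independent. Units $i\ne j$ are joined with probability $P_{ij}=p_s$, where $s$ is the deepest node containing both. The model is \emph{weakly assortative} if $p_s$ strictly increases from parent to child, which we always assume.

Write $q=p_\emptyset$ and label the children of the root so that $n_0\ge n_1\ge2$. The perturbation bounds below use only independence and
\begin{equation}\label{model}
P_{ij}=q\quad(i\in\G_0,\ j\in\G_1),\qquad P_{ij}\ge p_a>q\quad(i\ne j\in\G_a,\ a=0,1).
\end{equation}
Let $A$ be the adjacency matrix, with zero diagonal, and let $P=\E A$. The degree of $i$ is $d_i=\din_i+\dout_i$, where $\dout_i$ counts its neighbors on the other side of the first split. Put $d_i^*=\E d_i$ and $p^*=\max P_{ij}$.

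\subsection{Population Laplacian and signal parameters}
Let $L=\diag(d_i)-A$. Let $\lambda$ be its smallest eigenvalue on $\one^\perp$, and let $u\perp\one$ be a corresponding unit eigenvector, the Fiedler vector. It is convenient to subtract $q$ from every weight. Off the diagonal set $B_{ij}=A_{ij}-q$ and $W_{ij}=P_{ij}-q$, and set $B_{ii}=W_{ii}=0$. Define
\[
\delta_i=d_i-(n-1)q,\qquad \Delta_i=\E\delta_i,\qquad M=\diag(\delta_i)-B,\qquad H=\E M .
\]
Then $M=L-nq$ on $\one^\perp$. The matrix $H$ is the Laplacian of the nonnegative weights $W$, whose connected components are $\G_0$ and $\G_1$. Hence the population Fiedler vector is $u^*=x/\|x\|_2$, where
\[
x_i=(-1)^aw_i,\qquad w_i=\omega_a:=n_1/n_a\qquad(i\in\G_a).
\]
We choose the sign of $u$ so that $u^Tu^*\ge0$.

Fix $\ell\ge\log n$; the failure probability will be $\ee^{-\ell}$. Define
\[
\gamma_a=n_a(p_a-q),\quad \kappa_a=1+\frac{nq}{\gamma_a},\quad m_i=\frac{\Delta_i}{\max_jW_{ij}},\quad R_a=\max_{i\in\G_a}\Big(\frac1{\Delta_i}+\frac{\ell}{m_i\gamma_a}\Big),
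\]
and let $\gamma=\min_a\gamma_a$, $\kappa=\max_a\kappa_a$ and $R=\max_aR_a$. In a BTSBM, $\gamma$ is the population eigengap \cite{BXKS,LLL}. The number $m_i$ is an effective community size: $\Delta_i\le m_i\le n_a$, and $m_i\ge n_s-1$ if $i$ lies in the leaf $s$. Our results depend on two parameters,
\begin{equation}\label{param}
\theta^2=\max_i\frac{d_i^*\,\ell}{w_i\Delta_i^2},\qquad \rho=\max\Big\{\kappa R,\ \frac{\kappa_0R_0}{\omega_0}\Big\}.
\end{equation}
The first measures the noise at single units and does not involve the eigengap. The second measures the error that remains after pooling.

\section{Consistency of Recursive Spectral Clustering}

\subsection{Criterion for consistency}
We call the first split \emph{exact} if $\lambda$ is simple on $\one^\perp$ and $u_iu_i^*>0$ for every $i$. Strong consistency means that this has probability tending to one. The network induced on any $\G_s$ is again a BTSBM, so results on the first split apply at every level. As in \cite{LLL}, stopping rules are not considered.

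For comparison we recall \cite[Theorem 3.1]{LLL}. Suppose that $\xi=\max_s n/n_s$ is bounded and that, for a large constant $C=C(r,\xi)$,
\begin{equation}\label{old}
\gamma^2\ge C(n_0p_0+n_1p_1)\log n,\qquad \big(\min_id_i^*-nq\big)^4\ge C\big(\max_id_i^*\big)^3\log n .
\end{equation}
Then $\|u-u^*\|_\infty<\min_i|u_i^*|$ with probability $1-O(n^{-r})$. The two inequalities are called the density gap condition and the degree variation condition.

\subsection{Main results}

\begin{thm}[$\ell_\infty$ perturbation]\label{main}
There are universal constants $c,C>0$ such that, under \eqref{model}, if $\theta+\sqrt\rho\le c$, then with probability at least $1-\ee^{-\ell}$ the first split is exact and
\[
\max_i\Big|\frac{u_i}{u_i^*}-1\Big|\le C(\theta+\sqrt\rho).
\]
\end{thm}

\begin{cor}[A density gap alone suffices]\label{gap}
Let $0<\tau<1$. Under \eqref{model}, suppose that for a large universal constant $C$,
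\[
\gamma_a^2\ge \frac{C}{\tau^2}\,\frac{n_a}{n_1}\,(n_ap_a+n_{1-a}q)\,\ell\qquad(a=0,1).
\]
Then with probability at least $1-\ee^{-\ell}$ the first split is exact and $\max_i|u_i/u_i^*-1|\le\tau$.
\end{cor}

\begin{rem}[Degree variation]
Taking $\tau=1/(2\xi)$ gives the conclusion of \cite[Theorem 3.1]{LLL} from the first inequality in \eqref{old} alone. This answers the question raised in \cite[Section 6]{LLL}. The corollary also decouples the two sides: it allows $p_0\asymp1$ together with $p_1\asymp\log n/n$, which violates both inequalities in \eqref{old}.
\end{rem}

\begin{rem}[Multiscale networks]
Let $\xi=O(1)$, $p=\min\{p_0,p_1\}$ and $\Delta_{\min}=\min_i\Delta_i$. Then $m_i\asymp n$ and $\kappa\asymp p/(p-q)$. Up to constants, the hypothesis of Theorem \ref{main} becomes
\begin{equation}\label{three}
\text{(i) }\Delta_{\min}^2\gtrsim \ell\min_id_i^*,\qquad
\text{(ii) }n^2(p-q)^2\gtrsim p\,\ell,\qquad
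\text{(iii) }p-q\gtrsim p/\Delta_{\min}.
\end{equation}
The density gap in \eqref{old} requires $n(p-q)^2\gtrsim p\log n$, so (ii) gains a factor of $n$. For example, if $p\ge2q$ and all expected degrees exceed $C\ell$, then $p\ge C\ell/n^2$ is enough.
\end{rem}

\begin{rem}[The whole hierarchy]
Take $\ell=(r+1)\log n$. Suppose that the hypothesis of Theorem \ref{main} holds for the model on $\G_s$ at each internal node $s$ of a subtree containing the root. By a union bound, the recursion recovers that subtree with probability at least $1-n^{-r}$. The depth is unrestricted. For instance, Corollary \ref{gap} covers a balanced tree with $p_s=C\log n/n_s$ and of order $n/\log n$ leaves.
\end{rem}

Near the threshold $\theta$ is of constant order, and $u$ is no longer uniformly close to $u^*$. Its entries can still be computed to first order. For $i\in\G_a$ define
\[
\nu_i=\frac{(Bx)_i}{x_i}=\din_i-\frac{n_a}{n_{1-a}}\dout_i+q ,
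\]
so that $\E\nu_i=\Delta_i$. Let $\D_\eps$ be the event that $\delta_i\ge\eps\Delta_i$ for all $i$.

\begin{thm}[First-order approximation]\label{approx}
Fix $\eps\in(0,1)$ and $\Theta\ge1$, and assume \eqref{model}. There are $c,C>0$, depending only on $\eps$ and $\Theta$, for which the following hold.
\begin{enumerate}[(1)]
\item Suppose that $\theta\le\Theta$, $\rho\le c$ and $\P(\D_\eps)\ge\eps$. On $\D_\eps$, apart from an event of probability at most $\ee^{-2\ell}$, the eigenvalue $\lambda$ is simple, $\|u-u^*\|_2\le C\sqrt\rho$, and
\[
\max_i\Big|\frac{u_i}{u_i^*}-\frac{\nu_i}{\delta_i}\Big|\le C\eta,\qquad\text{where }\eta=\sqrt\rho+\frac{\theta}{\log(1/\rho)} .
\]
\item For all parameter values, $\E\big[(u^Tu^*)^2;\ \min_i\delta_i/\Delta_i\le-\eps\big]\le4\theta^2/(\eps^2\ell)$.
\end{enumerate}
\end{thm}

We now specialize to a fixed tree with $n_s/n\to\pi_s>0$, and take $\ell=\log n$. Suppose that for each leaf $s$ with $\G_s\subset\G_a$ and each $i\in\G_s$,
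\begin{equation}\label{logreg}
\frac{nq}{\log n}\to\beta\in[0,\infty),\qquad \frac{n\,\E\din_i}{n_a\log n}\to\alpha_s\in(\beta,\infty],\qquad \rho\to0 .
\end{equation}
The last requirement holds, for example, if $p\ge(1+c)q$ and $n^2p/\log n\to\infty$. Put $\bar\alpha_s=\pi_a\alpha_s+\pi_{1-a}\beta$ and
\[
I_s=\bar\alpha_s-\alpha_s^{\pi_a}\beta^{\pi_{1-a}},\qquad J_s(k)=\bar\alpha_s-k-k\log(\bar\alpha_s/k).
\]
Both are infinite when $\alpha_s=\infty$. Let $I=\min_sI_s$ and $J=\min_sJ_s(\beta)$.

\begin{thm}[Sharp threshold]\label{sharp}
Assume \eqref{logreg}.
\begin{enumerate}[(1)]
\item If $\min\{I,J\}>1$, then the first split is strongly consistent and $u^Tu^*\to1$ in probability.
\item If $I<1<J$, then the first split is exact with probability $o(1)$.
\item If $J<1$ and $\beta>0$, then $u^Tu^*\to0$ in probability.
\item If $J<1$, $\min_s\bar\alpha_s\ne1$ and $p^*\le n^{-1/2-c}$ for some $c>0$, then the first split is exact with probability $o(1)$.
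\end{enumerate}
\end{thm}

\begin{rem}[Unequal splits]
If $\pi_0=\pi_1$, the inequality $t-1\ge\log((1+t^2)/2)$ for $t\ge1$ gives $J\ge I$. The threshold is then $\min_s(\sqrt{\alpha_s}-\sqrt\beta)^2=2$. Otherwise $J$ may be the binding constraint. Two blocks with $\pi_1=0.1$, $\alpha_0=\alpha_1=50$ and $\beta=10$ have $I\approx2.25$ and $J\approx0.64$. Here the Fiedler vector localizes on units of low degree and the split fails, although exact recovery is possible \cite{HWX}.
\end{rem}

This example has $\theta=O(1)$ and $\rho\to0$, so condition (i) in \eqref{three} cannot be relaxed by more than a constant factor. The same is true of (ii), for every algorithm, and of (iii), for the Fiedler vector.

\begin{prop}[Tightness]\label{tight}
Consider the tree with three leaves $00,01,1$, each of size $k$.
\begin{enumerate}[(1)]
\item Suppose that $p_0\le1/2$ and $p_{00}=p_{01}=p_1$. Every estimator of $\{\G_0,\G_1\}$ fails with probability at least $\frac14\exp(-8k^2(p_0-q)^2/p_0)$ under some assignment of units to leaves.
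\item Let $q=\frac12$, $p_0=\frac12+c_0k^{-3/4}$, $p_{00}=\frac12+k^{-1/4}$ and $p_{01}=p_1=1$, where $c_0>0$ is a small constant. With $\ell=\log n$, conditions (i) and (ii) hold with polynomial slack, and $p-q\asymp p/\Delta_{\min}$. Nevertheless the first split is exact with probability $o(1)$.
\end{enumerate}
\end{prop}

\subsection{Main challenge and proof ideas}
Perturbation bounds usually compare a norm of the noise with an eigengap. Here the eigengap may be of order $\log n/n$, whereas adding a single edge changes $L$ by $2$ in norm. We therefore measure vectors by their energy $v^THv$. Every vector splits into a rough part, on which the noise acts essentially through the degrees, and a smooth part, on which it averages out (Lemmas \ref{split} and \ref{good}).

To pass from energy to entries, we use an exact identity for the change in a linear functional of the eigenvector between two graphs. Its coefficients are gradients of a Green function, and their sum of squares is an energy. A coupling inequality then gives concentration around the mean.

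To bound the mean, we condition on the edges in excess of a two-block model. The conditional population Laplacian obeys a maximum principle, and the remaining noise has variance at most $p_a$, however dense the leaves are. Finally, when $n_1\ll n_0$ the entries of $u^*$ on $\G_0$ are small, and errors from $\G_1$ must not leak into them. Lemma \ref{green} controls this leakage.

Several ingredients come from earlier work. Extracting a two-block model is the thinning idea of \cite{LLL}, where it bounds an eigenvalue. The approximation $u_i^*\nu_i/\delta_i$ is essentially that of Deng, Ling and Strohmer \cite{DLS}, who follow Abbe et al.\ \cite{AFWZ}. The coupling is a sparse Bernoulli version of Marton's method \cite{Marton}.

\subsection{Comparison with previous theoretical results}
Deng et al.\ \cite{DLS} proved Theorem \ref{sharp}(1) for two symmetric blocks. Lei \cite{Lei} reached the corresponding constant for the adjacency matrix and balanced, layerwise homogeneous trees.

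Bhaskara et al.\ \cite{BJK} studied \eqref{model} with $n_0=n_1$ and $p_0=p_1=p$. Their first theorem assumes $p^*=O(p-q)$ and $n(p-q)\gtrsim\sqrt{np^*\log n}+\log n$. Their second allows adaptively added internal edges, which we do not consider, but requires internal degrees and an eigengap of order at least $nq+\sqrt n$. All these results concern equal halves, and those for the Laplacian need an eigengap of order at least $\log n$.

Dreveton et al.\ \cite{DKGT} found the information-theoretic thresholds at intermediate depths of a fixed tree whose probabilities share a common order, and attained them by a bottom-up method. Liu, Wang and Wang \cite{LWW} gave rowwise bounds for low-rank matrices with heterogeneous noise. They identified a second-order bias of the kind behind Proposition \ref{tight}(2). Their bounds assume independent entries and, for sparse networks, a logarithmic eigengap. That the unnormalized Laplacian can fail when its eigenvalue meets the range of the degrees is known in other settings \cite{vLBB,KK}. The exponent $J$ locates this transition in the present model.

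\section{Proofs of Main Results}

\subsection{Supporting lemmata}

\begin{lem}[Known inequalities]\label{known}
Let $t\ge\log n$. Each bound in (a)--(c) holds with probability at least $1-\ee^{-t}$, with $C$ universal. All matrices are symmetric and of dimension at most $2n$.
\begin{enumerate}[(a)]
\item \cite{KR} Let $X_k$ be independent, centered and bounded by $1$. Let $Z=\sup_a\sum_ka_kX_k$, over a symmetric set of vectors with $|a_k|\le b$ and $\sum_ka_k^2\E X_k^2\le\sigma^2$. Then $Z\le2\E Z+C(\sigma\sqrt t+bt)$.
\item \cite{Tropp} Independent centered matrices with $\|X_k\|\le b$ and $\|\sum\E X_k^2\|\le\sigma^2$ satisfy $\|\sum X_k\|\le C(\sigma\sqrt t+bt)$. Hence independent matrices with $0\preceq X_k\preceq bI$ satisfy $\|\sum X_k\|\le C(\|\sum\E X_k\|+bt)$.
\item \cite[Corollary 3.12 and Remark 3.13]{BvH} If $X$ has independent centered entries up to symmetry, with $|X_{ij}|\le b$ and $\max_i\sum_j\E X_{ij}^2\le\sigma^2$, then $\|X\|\le C(\sigma+b\sqrt t)$.
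\item \cite{Tropp} For independent matrices and $h>0$, $\E\lambda_{\max}(\sum X_k)\le h^{-1}\log\tr\exp(\sum\log\E\ee^{hX_k})$.
\end{enumerate}
\end{lem}

In the next two lemmas, the $A_e$ are arbitrary independent Bernoulli variables with means $P_e$ and variances $\sigma_e^2$.

\begin{lem}[Coupling]\label{couple}
Let $\cA,\cA'$ be events of probability at least $\ee^{-t}$. There is a coupling $(A,A')$ of the laws conditioned on $\cA$ and on $\cA'$ such that, for all $\Lambda\ge\ee^2$ and all functions $\varphi_e:\cA\to[0,b]$,
\[
\E\sum_e\varphi_e(A)1\{A_e\ne A_e'\}\le8\sqrt{\Lambda tV}+\frac{2bt}{\log\Lambda},\qquad V=\E\Big[\sum_e(A_e+P_e)\varphi_e^2\,\Big|\,\cA\Big].
\]
The same coupling works with the roles of $A$ and $A'$ exchanged.
\end{lem}

\begin{proof}
Order the coordinates. Let $a_e$ and $a'_e$ be the conditional probabilities of a one at $e$ under the two laws, given the respective earlier coordinates. With independent uniform variables $U_e$, set $A_e=1\{U_e\le a_e\}$ and $A'_e=1\{U_e\le a'_e\}$. Write $\kl$ for the Bernoulli relative entropy. By the chain rule, $\E\sum\kl(a_e,P_e)\le t$, and likewise for $a'_e$. Relative entropy dominates squared Hellinger distance, so
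\[
\E\sum_eh_e^2\le4t,\qquad h_e^2=(\sqrt{a_e}-\sqrt{a'_e})^2+(\sqrt{1-a_e}-\sqrt{1-a'_e})^2 .
\]
Given $A$, the $U_e$ are independent and uniform on $[0,a_e]$ or $(a_e,1]$. Given $A$ and the earlier uniforms, a disagreement at $e$ therefore has probability
\[
A_e\frac{(a_e-a'_e)_+}{a_e}+(1-A_e)\frac{(a'_e-a_e)_+}{1-a_e}.
\]
By Cauchy--Schwarz and $(a_e-a'_e)_+^2/a_e\le4h_e^2$, the first term contributes at most $4\sqrt{tV}$. If $a_e<a'_e\le\Lambda P_e$, then
\[
\frac{(a'_e-a_e)^2}{P_e(1-a_e)}\le\Lambda(a'_e-a_e)^2\Big(\frac1{a'_e}+\frac1{1-a_e}\Big)\le4\Lambda h_e^2 .
\]
So this part of the second term contributes at most $4\sqrt{\Lambda tV}$. The rest is at most $b\,\E\sum a'_e1\{a'_e>\Lambda P_e\}$. On that event $\kl(a'_e,P_e)\ge a'_e(\log\Lambda-1)$, which finishes the proof.
\end{proof}

\begin{lem}[Integration by parts]\label{ibp}
Let $\D$ be an increasing event and let $\cS\subset\D$. Suppose that $|Z_e|\le a_e$ on $\cS$, and that $|Z_e(A)-Z_e(A')|\le b_e$ whenever $A,A'\in\cS$ differ only at $e$. Then
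\[
\Big|\E\Big[\sum_e(A_e-P_e)Z_e;\cS\Big]\Big|\le\sum_e\sigma_e^2b_e+\Big(\sum_e\sigma_e^2a_e^2\Big)^{1/2}+\P(\D\setminus\cS)\sum_ea_e .
\]
\end{lem}

\begin{proof}
Let $A^1$ and $A^0$ be $A$ with coordinate $e$ set to $1$ and $0$. The $e$-th term equals $\sigma_e^2\E[(Z_e1_\cS)(A^1)-(Z_e1_\cS)(A^0)]$. The difference is at most $b_e$ in size if both points lie in $\cS$, and at most $a_e$ if only one does. In the latter case, either $e$ is pivotal for $\D$ or one of the points lies in $\D\setminus\cS$. The probability of the second alternative, multiplied by $\sigma_e^2$, is at most $\P(\D\setminus\cS)$. If $\iota_e$ is the probability of the first, monotonicity gives $\sigma_e^2\iota_e=\E[(A_e-P_e)1_\D]$. Bessel's inequality yields $\sum\sigma_e^2\iota_e^2\le1$, and Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{Energy estimates}
In this subsection and the next, $\theta\le\Theta$ and $\rho$ is sufficiently small. Constants depend only on $\eps$ and $\Theta$. Since $\rho\ge1/n$, we may take $n$ large. Write $N=A-P$, let $E=M-H$ be the Laplacian with weights $N_e$, and put $w_{ij}=\max\{w_i,w_j\}$. For $i\in\G_a$ the definitions give
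\begin{equation}\label{facts}
\begin{gathered}
\gamma_a/2\le\Delta_i\le d_i^*\le2\kappa_a\Delta_i,\qquad \ell\le\theta^2w_i\Delta_i,\qquad \kappa_aR_a\le w_i\rho,\\
\E\dout_i\le w_id_i^*,\qquad \sum_jP_{ij}w_{ij}\le2w_id_i^*,\qquad \kappa\ell\le\rho n_1\gamma .
\end{gathered}
\end{equation}
The last inequality uses $m_i\le n_a$ and $n_a\omega_a=n_1$.

Let $\V_a$ be the space of vectors supported on $\G_a$ with sum zero, and let $\V=\V_0\oplus\V_1$. Then $\one^\perp=\V\oplus\mathbb Rx$. Define
\[
\|v\|_H^2=v^THv,\qquad \|\phi\|_*=\sup\{\phi^Tv:v\in\V,\ \|v\|_H\le1\}.
\]
The second is a Euclidean seminorm that vanishes on $\one_{\G_0}$ and $\one_{\G_1}$. By \eqref{model}, $\|v\|_H^2\ge\gamma_a\|v\|_2^2$ on $\V_a$. It follows that
\begin{equation}\label{popen}
\sum_eP_e(\nabla_ev)^2\le\kappa\|v\|_H^2\ \text{ on }\V,\qquad \sum_eP_ew_e^2(\nabla_ev)^2\le2\omega_a\kappa_a\|v\|_H^2\ \text{ on }\V_a .
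\end{equation}
In the second bound with $a=0$, internal pairs contribute at most $\omega_0^2\kappa_0\|v\|_H^2$ and crossing pairs contribute $n_1q\|v\|_2^2$.

\begin{lem}[Rough and smooth parts]\label{split}
There is a linear decomposition $v=f+s$ of vectors $v\in\V$ such that
\[
\sum_i\Delta_if_i^2=\|v\|_H^2,\qquad \sum_eP_e(\nabla_es)^2\le6\kappa\|v\|_H^2,\qquad s_i^2\le\frac{\|v_{\G_a}\|_2^2}{\min_{j\in\G_a}m_j}\le\frac{R_a}{\ell}\|v\|_H^2
\]
for $i\in\G_a$. In particular,
\begin{equation}\label{point}
\|\be_i\|_*^2\le2/\Delta_i+2R_a/\ell\le\min\{4R_a,\ Cw_i/\ell\}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Delta=\diag(\Delta_i)$. The stochastic matrix $T=\Delta^{-1}W$ is self-adjoint for the inner product weighted by $\Delta$, and $H=\Delta(I-T)$. Put $f=(I-T)^{1/2}v$ and $s=v-f$. The first identity is immediate. Since $|1-\sqrt{1-t}|\le1$ on $[-1,1]$, we have $\|s\|_H\le\|v\|_H$. Also $\|s\|_2\le\|v\|_2+\|f\|_2\le(1+\sqrt2)\|v\|_H/\sqrt\gamma$. The second claim follows from $\sum P_e(\nabla_es)^2\le\|s\|_H^2+nq\|s\|_2^2$.

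Finally, $1-\sqrt{1-t}=\sum_{k\ge1}c_kt^k$ with $c_k\ge0$ and $\sum c_k=1$. So $s_i$ is a convex combination of the numbers $T_j^Tv$ with $j\in\G_a$, and $\|T_j\|_2^2\le1/m_j$.
\end{proof}

Define the weighted energy $\cE(v)=\sum_e(A_e+P_e)w_e^2(\nabla_ev)^2$.

\begin{lem}\label{good}
On an event $\Omega$ of probability at least $1-\ee^{-7\ell}$, the following hold for $a=0,1$ and all $i\in\G_a$.
\begin{enumerate}[(a)]
\item $|\delta_i-\Delta_i|\le C\theta\Delta_i$, $\ |(Mx)_i|\le C\theta w_i\Delta_i$, $\ d_i\le Cd_i^*$ and $\dout_i\le Cw_id_i^*$.
\item $|v^TMv-\sum_j\delta_jf_j^2|\le C\sqrt\rho\,\|v\|_H^2$ for all $v\in\V$.
\item $\cE(v)\le C\omega_a\kappa_a\|v\|_H^2$ for all $v\in\V_a$.
\item The vector $\phi_i=B_i/\Delta_i$ satisfies $\|(\phi_i)_{\G_a}\|_*^2\le CR_a/\ell$ and $\|(\phi_i)_{\G_{1-a}}\|_*^2\le Cw_i^2R/\ell$.
\item $|x^TMx|\le C\sqrt\rho\,\gamma n_1$ and $\|Mx\|_*^2\le C\rho\gamma n_1$.
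\end{enumerate}
\end{lem}

\begin{proof}
We apply each tail inequality with $t=10\ell$ and take a union bound over $O(n)$ events.

(a) Use Bernstein's inequality, \eqref{facts}, and $|(Mx)_i|=(1+\omega_0)|\dout_i-\E\dout_i|$.

(b) Let $\|v\|_H=1$. By Lemma \ref{split},
\[
v^TMv-\sum_j\delta_jf_j^2=-f^TNf+s^TEs+2f^TEs .
\]
The matrix $\Delta^{-1/2}N\Delta^{-1/2}$ has row variances at most $2\kappa R$ and entries at most $C\sqrt{R/\ell}$. Lemma \ref{known}(c) gives $|f^TNf|\le C\sqrt\rho$.

Identify $(\V,\|\cdot\|_H)$ with a Euclidean space, and let $\tau_{ij}$ represent the functional $v\mapsto s_i-s_j$. Then $\|\tau_e\|_2^2\le4R/\ell$ and $\|\sum P_e\tau_e\tau_e^T\|\le6\kappa$. Lemma \ref{known}(b) gives $|s^TEs|\le C\sqrt\rho$. Integrating its tail bound also gives $\E\|\sum A_e\tau_e\tau_e^T\|\le C\kappa$.

Let $Z$ be the supremum of $\tilde f^TEs=\sum_eN_e\nabla_e\tilde f\,\nabla_es$ over $\sum\Delta_j\tilde f_j^2\le1$ and $\|v\|_H\le1$. Lemma \ref{known}(a) applies with $b=C\sqrt R/\ell$ and $\sigma^2=16\kappa R/\ell$. It remains to show that $\E Z\le C\sqrt\rho$.

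Now $Z$ is the norm of the matrix with rows $\Delta_i^{-1/2}\sum_jN_{ij}\tau_{ij}$. We treat the terms with $j>i$; those with $j<i$ are handled in the same way. By symmetrization we may replace $N_{ij}$ by $g_{ij}A_{ij}$, with independent standard Gaussians $g_{ij}$, at the cost of a constant factor. Given $A$, the rows $\chi_i$ are then independent centered Gaussians with covariances $\Sigma_i=\Delta_i^{-1}\sum_{j>i}A_{ij}\tau_{ij}\tau_{ij}^T$. For $h=1/(4\max_i\tr\Sigma_i)$,
\[
\E\ee^{h\chi_i\chi_i^T}-I\preceq h\,\E\big[\ee^{h\|\chi_i\|_2^2}\chi_i\chi_i^T\big]=\frac{h\Sigma_i(I-2h\Sigma_i)^{-1}}{\sqrt{\det(I-2h\Sigma_i)}}\preceq3h\Sigma_i .
\]
By Lemma \ref{known}(d), the conditional mean of $\|\sum\chi_i\chi_i^T\|$ is at most
\[
3\Big\|\sum_i\Sigma_i\Big\|+4\log n\,\max_i\tr\Sigma_i\le3R\Big\|\sum_eA_e\tau_e\tau_e^T\Big\|+16R\max_i\frac{d_i}{\Delta_i}.
\]
Bernstein's inequality gives $\E\max_id_i/\Delta_i\le C\kappa$. So the right side has mean at most $C\kappa R\le C\rho$.

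(c) As a form on $(\V_a,\|\cdot\|_H)$, each $w_e^2(\nabla_ev)^2$ has norm at most $C\omega_a/\ell$, by \eqref{point}. Apply Lemma \ref{known}(b) and \eqref{popen}.

(d) We have $\|W_i/\Delta_i\|_*^2\le1/(m_i\gamma_a)\le R_a/\ell$. For $b\in\{0,1\}$, put $k=d_i^*$ if $b=a$ and $k=w_id_i^*$ otherwise. Then $\sum_{j\in\G_b}P_{ij}\le k$ and $\ell\le Ck$. Let $\|v\|_H\le1$. By Cauchy--Schwarz, (a) and $N_{ij}^2\le A_{ij}+P_{ij}$, we have $|\sum_{j\in\G_b}N_{ij}f_j|\le C\sqrt{kR_b}$. The supremum of $\sum_{j\in\G_b}N_{ij}s_j$ is the norm of a sum of independent centered vectors, so its second moment is at most $kR_b/\ell$. By Lemma \ref{known}(a) it is also at most $C\sqrt{kR_b}$. Conclude with $d_i^*\le Cw_i\Delta_i^2/\ell$.

(e) We have $Mx=(1+\omega_0)\sum_{j\in\G_0,k\in\G_1}N_{jk}(\be_j-\be_k)$. Bernstein's inequality gives $|x^TMx|\le C(\sqrt{n_1\kappa\gamma\ell}+\ell)$. By \eqref{point}, $\E\|Mx\|_*^2\le Cn_0n_1qR\le C\rho\gamma n_1$. Lemma \ref{known}(a), with $\sigma^2=4\kappa$ and $b=C/\sqrt\ell$, gives $\|Mx\|_*^2\le C(\rho\gamma n_1+\kappa\ell)$. Both claims follow from $\kappa\ell\le\rho n_1\gamma$.
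\end{proof}

\subsection{Proof of Theorem \ref{approx}}
Let $\mu=\lambda-nq$ be the smallest eigenvalue of $M$ on $\one^\perp$. Testing with $\be_i-\one/n$ shows that
\begin{equation}\label{mudeg}
\mu\le\delta_i\quad\text{whenever }\delta_i<0 .
\end{equation}
On the event in part (2), therefore, $|u^Tu^*|=|u^TMu^*|/|\mu|\le\|Mu^*\|_2/(\eps\Delta_{\min})$. Since $\E\|Mu^*\|_2^2=2nq(1-q)\le4\theta^2\Delta_{\min}^2/\ell$, part (2) follows, with no restriction on $\theta$ or $\rho$. We turn to part (1) and write $\D=\D_\eps$.

\subsubsection{Reduction to a linear problem}
On $\D\cap\Omega$, Lemma \ref{good}(b) gives $v^TMv\ge\frac34\eps\|v\|_H^2$ for $v\in\V$. Hence
\[
(tx+v)^TM(tx+v)\ge t^2\big(x^TMx-C\|Mx\|_*^2\big)\qquad(t\in\mathbb R).
\]
Also $\mu\le x^TMx/\|x\|_2^2$ and $\|x\|_2^2\ge n_1$. By Lemma \ref{good}(e), $|\mu|\le z_0:=C_0\sqrt\rho\,\gamma$ for a constant $C_0$. For small $\rho$ and all $|z|\le z_0$,
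\begin{equation}\label{coer}
v^T(M-z)v\ge\tfrac12\eps\|v\|_H^2\qquad(v\in\V).
\end{equation}
Thus the eigenspace of $\mu$ meets $\V$ only in zero, and $\mu$ is simple.

For a vector $\phi$, let $G\phi$ be the unique $g\in\V$ such that $v^T(M-z)g=v^T\phi$ for all $v\in\V$. By \eqref{coer}, \eqref{point} and Lemma \ref{good}(c),
\begin{equation}\label{G}
\|G\phi\|_H\le C\|\phi\|_*,\qquad \cE(G\phi)\le C\kappa\|\phi\|_*^2,\qquad \|G\phi\|_\infty^2\le C\min\{R,1/\ell\}\|\phi\|_*^2 .
\end{equation}
Define $\zeta=\zeta(z)=-GMx$ and $y=x+\zeta$. Then $(M-z)y\perp\V$, and $u=y/\|y\|_2$ when $z=\mu$. Lemma \ref{good}(e) gives
\begin{equation}\label{l2}
\|\zeta\|_2^2\le C\rho n_1 .
\end{equation}
The vector $My-z\zeta$ is orthogonal to $\V$ and to $\one$, so it equals $\mu_zx$ for a scalar $\mu_z$. Here $\mu_z\|x\|_2^2=x^TMx-(Mx)^TGMx$, so $|\mu_z|\le C\sqrt\rho\,\gamma$. In coordinates,
\begin{equation}\label{row}
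\delta_i\zeta_i+(Mx)_i=\Delta_i\phi_i^T\zeta+z\zeta_i+\mu_zx_i .
\end{equation}
Let $A'$ be a second graph in $\D\cap\Omega$, and mark its quantities with primes. Since $y-y'\in\V$, every $\phi$ satisfies
\begin{equation}\label{two}
\phi^T(\zeta-\zeta')=-(G\phi)^T(M-M')y'=-\sum_e(A_e-A'_e)\,\nabla_e(G\phi)\,\nabla_ey' .
\end{equation}
Until the last step of the proof, $z\in[-z_0,z_0]$ is fixed and deterministic.

\subsubsection{Bounding the Green function}

\begin{lem}\label{green}
There is an event $\Omega_z\subset\Omega$, with $\P(\Omega_z^c)\le\ee^{-6\ell}$, such that the following hold for every $i$.
\begin{enumerate}[(a)]
\item On $\D\cap\Omega_z$ there is a vector $\psi_i$ with $\|\psi_i\|_1\le Cw_i\sqrt\rho$ such that $g=G(\phi_i-\psi_i)$ satisfies $\cE(g)\le Cw_i^2\rho/\ell$ and $\|g\|_\infty\le Cw_i\sqrt\rho/\ell$.
\item On $\D\cap\Omega_z$, $\|G\be_i\|_\infty\le Cw_i\sqrt\rho$. Moreover, $\E[\cE(G\be_i);\D\cap\Omega_z]\le Cw_i^2\rho$.
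\end{enumerate}
\end{lem}

\begin{proof}
For $i\in\G_1$, take $\psi_i=0$ and use \eqref{G}, \eqref{point} and Lemma \ref{good}(d). For $i\in\G_0$, the same estimates handle $(\phi_i)_{\G_1}$. It remains to treat $\phi=(\phi_i)_{\G_0}$, for which we put $t=\ell$, and $\phi=\be_i$, for which we put $t=1$. In both cases $\|\phi\|_*^2\le CR_0/t$ on $\Omega$.

Let $\mathcal F$ be generated by the edges inside $\G_0$ and the numbers $\dout_j$, $j\in\G_0$. Both $\phi$ and the restriction of the form $M-z$ to $\V_0$ are $\mathcal F$-measurable. Let $h\in\V_0$ solve $v^T(M-z)h=v^T\phi$ for all $v\in\V_0$, and set $h=0$ if this restriction is not positive definite. Put $\psi=(Ah)_{\G_1}$ and $\Sigma=\sum_j\dout_jh_j^2$. On $\D\cap\Omega$, testing against $\V_0$ and $\V_1$ shows that $G\phi=h+G\psi$. On the same event, \eqref{coer}, \eqref{point} and Lemma \ref{good}(c) give
\begin{equation}\label{hb}
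\Sigma\le\cE(h)\le\frac{C\omega_0\kappa_0R_0}t\le\frac{C\omega_0^2\rho}t,\qquad \|h\|_\infty^2\le\frac{C\omega_0R_0}{\ell t}\le\frac{C\omega_0^2\rho}{\ell t}.
\end{equation}

Given $\mathcal F$, we have $\psi=\sum_jh_j\one_{U_j}$, where the $U_j$ are independent uniform subsets of $\G_1$ of sizes $\dout_j$. Because $\|\one_{\G_1}\|_*=0$, different summands are uncorrelated in the inner product of $\|\cdot\|_*$. For the same reason, two distinct elements of one $U_j$ have nonpositive expected inner product. Hence
\begin{equation}\label{psi2}
\E[\|\psi\|_*^2\mid\mathcal F]\le4R\Sigma .
\end{equation}

Consider the seminorm $\Psi(\psi)=\min\{\|\psi'\|_1+\sqrt{\ell/R}\,\|\psi''\|_*:\psi=\psi'+\psi''\}$. Its conditional mean is at most $2\sqrt{\ell\Sigma}$. Reveal the elements of the $U_j$ one at a time. Two possible outcomes of a draw from $U_j$ are exchanged by a transposition, which changes $\psi$ by at most $2|h_j|$ in $\ell_1$ norm. By Azuma's inequality, $\Psi(\psi)\le C\sqrt{\ell\Sigma}$ with probability at least $1-\ee^{-8\ell}$. Let $\Omega_z$ be the intersection of $\Omega$ with these $2n_0$ events. On $\Omega_z$,
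\[
\psi=\psi'+\psi'',\qquad\|\psi'\|_1\le C\sqrt{\ell\Sigma},\qquad\|\psi''\|_*^2\le CR\Sigma .
\]
For (a), take $\psi_i=\psi'$ and apply \eqref{hb} and \eqref{G} to $G(\phi-\psi')=h+G\psi''$. For (b), note that $\|\psi\|_*\le C\sqrt\Sigma$ by \eqref{point}, which gives the uniform bound. The bound in expectation follows from \eqref{G}, \eqref{hb} and \eqref{psi2}, since the event $\{\Sigma\le C\omega_0^2\rho\}$ is $\mathcal F$-measurable and contains $\D\cap\Omega$.
\end{proof}

\subsubsection{Bounding the error in expectation}
Let $Y=1+\max_i|\zeta_i|/w_i$. Let $Q\ge1$ be the smallest number such that $\P(\D\cap\Omega_z\cap\{Y>Q\})\le\ee^{-6\ell}$. It is finite because there are finitely many graphs, and we will show that it is bounded by a constant. Put $\cS=\D\cap\Omega_z\cap\{Y\le Q\}$. Then
\[
\P(\D\setminus\cS)\le2n^{-6},\qquad\P(\cS)\ge\eps/2,\qquad|\nabla_ey|\le2Qw_e\ \text{ on }\cS .
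\]
If $A,A'\in\cS$ differ only at $e$, then \eqref{two}, \eqref{G} and \eqref{point} give
\begin{equation}\label{flip}
\|\zeta-\zeta'\|_\infty\le CRQw_e .
\end{equation}

\paragraph{Step 1: the mean of one entry.}
We claim that $|\E[\zeta_j;\cS]|\le CQw_j\sqrt\rho$ for every $j$. For a pair $e$ inside $\G_b$, write $A_e=\max\{F_e,A_e^0\}$, where $F_e$ and $A_e^0$ are independent Bernoulli variables and $\E A_e^0=p_b$. Given $F=(F_e)$, the edges are independent. Their variances $\sigma_e^2$ are at most $p_b$ inside $\G_b$ and at most $q$ across, so $\sigma_e^2\le P_e$. Let $H^F=\E[M\mid F]$.

Call $F$ good if $v^T(H^F-z)v\ge\frac14\eps\|v\|_H^2$ on $\V$. If $F$ is not good, pick a violating $v$ with $\|v\|_H=1$. By \eqref{coer}, $v^T(M-H^F)v\ge\eps/4$ on $\cS$. Its conditional variance is at most $\sum P_e(\nabla_ev)^4\le16\kappa R$, so $\P(\cS\mid F)\le C\rho$ by Chebyshev's inequality. Such $F$ contribute at most $CQw_j\rho$ to the mean.

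Now fix a good $F$, and let $j\in\G_a$. On $\V_a$ we have $H^F=L^F+\gamma_a$, where $L^F$ is the Laplacian on $\G_a$ with weights $(1-p_a)F_e$. Put
\[
h=(L^F+\gamma_a-z)^{-1}(\be_j-\one_{\G_a}/n_a)\in\V_a .
\]
For $t>0$ the matrix $t(L^F+t)^{-1}$ is doubly stochastic, so $\|h\|_1\le4/\gamma_a$. Since $F$ is good, $\|h\|_H^2\le CR_a$. On $\cS$,
\[
\zeta_j=h^T(H^F-z)y=-\sum_e(A_e-\E[A_e\mid F])\,\nabla_eh\,\nabla_ey .
\]
Apply Lemma \ref{ibp} conditionally on $F$, noting that $\D$ is increasing. By \eqref{flip} we may take $a_e=2Qw_e|\nabla_eh|$ and $b_e=CRa_e$. For $k\in\G_a$ we have $\sum_l\sigma_{kl}^2w_{kl}\le2w_j(\gamma_a+nq)$. Together with \eqref{popen} and \eqref{facts}, this gives
\[
\sum_e\sigma_e^2b_e\le CQw_j\kappa_aR\le CQw_j\rho,\qquad \sum_e\sigma_e^2a_e^2\le CQ^2w_j\kappa_aR_a\le CQ^2w_j^2\rho ,
\]
and $\sum_ea_e\le8Qn/\gamma\le8Qn^2\rho$. Averaging over $F$ and using $w_j\ge1/n$ proves the claim.

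\paragraph{Step 2: the fluctuation of one entry.}
Let $m$ be a median of $\zeta_j$ given $\cS$. Couple the laws conditioned on $\cS\cap\{\zeta_j\ge m\}$ and on $\cS\cap\{\zeta_j\le m\}$ by Lemma \ref{couple}, with $t=\log(4/\eps)$. Take $\Lambda=\ee^2$ and $\varphi_e=2Qw_e|\nabla_eG\be_j|$. By \eqref{two} and Lemma \ref{green}(b),
\[
\E\big[|\zeta_j-m|\,\big|\,\cS\big]\le\E(\zeta_j-\zeta'_j)\le CQw_j\sqrt\rho .
\]
Combined with Step 1, this yields
\begin{equation}\label{l1}
\E\big[|\zeta_j|\,\big|\,\cS\big]\le CQw_j\sqrt\rho .
\end{equation}

\paragraph{Step 3: sums over one row.}
Fix $i\in\G_a$. Apply Lemma \ref{ibp} to the pairs $\{i,j\}$, with $Z_{ij}=\zeta_j$ or $Z_{ij}=w_j|\zeta_j|$. In both cases we may take $a_{ij}=Qw_{ij}$ and $b_{ij}=CRQw_{ij}$. Therefore
\[
\Big|\E\Big[\sum_jN_{ij}Z_{ij}\,\Big|\,\cS\Big]\Big|\le CQ\big(Rw_id_i^*+\sqrt{w_id_i^*}+n^{-5}\big)\le CQw_i\Delta_i\sqrt\rho .
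\]
Here we used $Rd_i^*\le2\rho\Delta_i$, $d_i^*\le2\kappa_aR_a\Delta_i^2\le2w_i\rho\Delta_i^2$ and $w_i\rho\Delta_i\ge1$. Now $B=W+N$, $A+P=N+2P$, and $\zeta_j^2\le Qw_j|\zeta_j|$ on $\cS$. With \eqref{l1} we obtain
\begin{equation}\label{typ}
\big|\E[\phi_i^T\zeta\mid\cS]\big|\le CQw_i\sqrt\rho,\qquad \E\Big[\sum_j(A_{ij}+P_{ij})\zeta_j^2\,\Big|\,\cS\Big]\le CQ^2w_id_i^*\sqrt\rho .
\end{equation}

\subsubsection{From expectation to high probability}
We show that for a large constant $C_1$ and either sign, the event
\[
\cA=\D\cap\Omega_z\cap\{\pm\phi_i^T\zeta>C_1\eta w_i(Q+Y)\}
\]
has probability less than $\ee^{-8\ell}$. Suppose not. By Lemma \ref{couple} with $t=8\ell$, couple $A$ conditioned on $\cA$ with $A'$ conditioned on $\cS$. Write
\[
\phi_i^T\zeta=(\phi'_i)^T\zeta'+(\phi_i-\psi_i)^T(\zeta-\zeta')+\psi_i^T(\zeta-\zeta')+(\phi_i-\phi'_i)^T\zeta' .
\]
We bound the absolute value of the expectation of each term.

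The first is at most $CQw_i\sqrt\rho$ by \eqref{typ}. For the second, use \eqref{two} and Lemma \ref{couple} with $\Lambda=\ee^2$ and $\varphi_e=2Qw_e|\nabla_eg|$, where $g$ is from Lemma \ref{green}(a). This again gives $CQw_i\sqrt\rho$. The third is at most $Cw_i\sqrt\rho\,(Q+\E[Y\mid\cA])$, by the $\ell_1$ bound on $\psi_i$.

The fourth term is $\sum_j(A_{ij}-A'_{ij})\zeta'_j/\Delta_i$. Apply Lemma \ref{couple} with the roles exchanged and $\varphi_{ij}=|\zeta'_j|/\Delta_i$. By \eqref{typ} and \eqref{param}, we may take $V=CQ^2w_i^2\theta^2\sqrt\rho/\ell$ and $b=Qw_i\theta^2/\ell$. The choice $\Lambda=\rho^{-1/4}$ gives
\[
CQw_i\big(\theta\rho^{1/8}+\theta^2/\log(1/\rho)\big)\le CQw_i\eta .
\]
The four bounds sum to at most $C\eta w_i(Q+\E[Y\mid\cA])$, with $C$ independent of $C_1$. This contradicts the definition of $\cA$ once $C_1>C$.

Now take a union bound over $i$ and both signs, and use \eqref{row}. On $\D\cap\Omega_z$, apart from an event of probability at most $\ee^{-6\ell}$,
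\begin{equation}\label{close}
|\delta_i\zeta_i+(Mx)_i|\le C\eta w_i\Delta_i(Q+Y)\qquad\text{for all }i .
\end{equation}
Since $\delta_i\ge\eps\Delta_i$, Lemma \ref{good}(a) gives $Y\le C+C\eta(Q+Y)$. For small $\rho$ this implies $Y\le C+Q/2$. By the minimality of $Q$ we get $Q\le C+Q/2$, so both $Q$ and $Y$ are bounded by a constant. As $(Mx)_i=(\delta_i-\nu_i)x_i$, inequality \eqref{close} becomes
\begin{equation}\label{fin}
\max_i|y_i/x_i-\nu_i/\delta_i|\le C\eta .
\end{equation}

It remains to set $z=\mu$. Take a union bound over a grid of spacing $z_0/n^2$ in $[-z_0,z_0]$. The exceptional probability is at most $6n^2\ee^{-6\ell}\le\ee^{-2\ell}$. The identity $\zeta(z)-\zeta(z')=(z-z')G\zeta(z')$, with \eqref{coer} and \eqref{l2}, shows that $\zeta(\mu)$ is within $C\rho n^{-3/2}$ of its value at the nearest grid point. So \eqref{fin} holds at $z=\mu$. Finally, \eqref{l2} gives $\|y\|_2/\|x\|_2=1+O(\rho)$ and $\|u-u^*\|_2\le C\sqrt\rho$. Since $|\nu_i/\delta_i|\le C$, normalizing $y$ completes the proof. \qed

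\subsection{Proofs of Theorem \ref{main} and Corollary \ref{gap}}
Take $\eps=1/2$ and $\Theta=1$. For small $\theta$, Lemma \ref{good}(a) shows that $\Omega\subset\D_{1/2}$ and that $|\nu_i/\delta_i-1|\le C\theta$ on $\Omega$. Theorem \ref{approx}(1) now gives the bound in Theorem \ref{main}. It is less than one when $c$ is small, so the split is exact.

For the corollary, put $\sigma^2=\max_a\kappa_a\ell/(\omega_a\gamma_a)$. Since $\kappa_a\gamma_a=n_ap_a+n_{1-a}q$, the hypothesis says that $\sigma^2\le\tau^2/C$. By \eqref{facts}, $\theta^2\le4\sigma^2$. Also $m_i\ge\Delta_i\ge\gamma_a/2\ge\ell$, so $R_a\le3/\gamma_a$ and $\rho\le3\sigma^2$. Theorem \ref{main} applies. \qed

\subsection{Proof of Theorem \ref{sharp}}
Under \eqref{logreg} we have $\Delta_i\gtrsim\log n$ and $d_i^*\lesssim\Delta_i$, so $\theta=O(1)$. All assertions about the graph below hold with probability $1-o(1)$.

\paragraph{Degree tails.}
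By Bernstein's inequality, $\delta_i,\nu_i\ge\Delta_i/2$ throughout the leaves with $\alpha_s=\infty$. For $i$ in any other leaf, $P_{ij}=O(\log n/n)$ for all $j$. So for fixed $t_1,t_2$,
\begin{equation}\label{mgf}
\frac{\log\E\exp(t_1\din_i+t_2\dout_i)}{\log n}\to\pi_a\alpha_s(\ee^{t_1}-1)+\pi_{1-a}\beta(\ee^{t_2}-1).
\end{equation}
Suppose that $\beta>0$. The G\"artner--Ellis theorem gives, for small $|\eps|$ and $0<k<\bar\alpha_s$,
\[
\P(\nu_i\le\eps\Delta_i)=n^{-I_s+O(\eps)+o(1)},\qquad\P(d_i\le k\log n)=n^{-J_s(k)+o(1)} .
\]
The optimal tilts are $(t_1,t_2)=(-\pi_{1-a},\pi_a)\log(\alpha_s/\beta)$ at $\eps=0$, and $t_1=t_2=\log(k/\bar\alpha_s)$. If $\beta=0$, large finite tilts give upper bounds whose exponents tend to $I_s=J_s(0)=\bar\alpha_s$ as $\eps,k\downarrow0$. In both cases $\P(d_i=0)=n^{-\bar\alpha_s+o(1)}$.

If one of these events has exponent greater than one, it occurs for no unit of the leaf. If the exponent is less than one, it occurs for at least two. To see this, fix a set $U$ of $\lfloor n/\log^2n\rfloor$ units of the leaf and ignore the edges inside $U$. The counts of these units are then independent and still satisfy \eqref{mgf}, so at least two of them realize the event. The first two such units have no neighbor in $U$ with probability $1-O(1/\log n)$.

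\paragraph{Parts (1)--(3).}
If $J>1$, then $\D_\eps$ holds for some small $\eps>0$. If also $I>1$, then $\nu_i\ge\eps\Delta_i$ for all $i$. If instead $I<1$, then $\beta>0$ and $\nu_i\le-\eps\Delta_i$ for some $i$. Since $\delta_i\le C\Delta_i$ and $\eta\to0$, Theorem \ref{approx}(1) proves (1) and (2). If $J<1$ and $\beta>0$, then $\delta_i\le-\eps\Delta_i$ for some $i$, and Theorem \ref{approx}(2) proves (3).

\paragraph{Part (4).}
If $\min_s\bar\alpha_s<1$, there are two isolated units and $\lambda$ is not simple. So assume $\min_s\bar\alpha_s>1$, which forces $\beta>0$. There is a unique $k_*\in(0,\beta)$ with $\min_sJ_s(k_*)=1$, and $\min_id_i=(k_*+o(1))\log n$. Fix $k\in(k_*,\beta)$ close to $k_*$, and put
\[
\cB=\{i:d_i\le k\log n\},\qquad\cB'=\{i:\delta_i<\Delta_i/2\}\supset\cB .
\]
First moment bounds give three facts.
\begin{enumerate}[(a)]
\item $|\cB|\le n^{c}$ and $|\cB'|=o(n)$, and $\Delta_i=O(\log n)$ on $\cB'$.
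\item No two units of $\cB$ are adjacent or have a common neighbor. Indeed, the expected number of such pairs is at most $n^{1-2\min_sJ_s(k)+o(1)}$.
\item Every $i\in\cB$ has $\dout_i\ge c'\log n$, for some $c'>0$. Indeed, apply \eqref{mgf} with $t_1=\log(k_*/\bar\alpha_s)$ and $t_2=t_1-1$. The event $\{i\in\cB,\ \dout_i<c'\log n\}$ then has exponent at least
\[
J_s(k_*)+t_1(k-k_*)+\pi_{1-a}\beta\ee^{t_1}(1-\ee^{-1})-c',
\]
which exceeds one when $k-k_*$ and $c'$ are small.
\end{enumerate}

We first show that $u$ localizes on $\cB$. By \eqref{mudeg}, $-nq\le\mu\le\min_i\delta_i$. Thus $|\mu|\asymp\log n$, and $\delta_i-\mu\gtrsim\log n$ outside $\cB$. Let $v=u-(u^Tu^*)u^*\in\V$, and split it as $v=f+s$ by Lemma \ref{split}. Then $\|u-f\|_\infty=O(n^{-1/2})$, so $\|f_{\cB'}\|_2\le1+o(1)$. Also $v^TMv=\mu+O(\|Mu^*\|_2)=\mu+o(\log n)$. Lemma \ref{good}(b) now yields
\[
\sum_{i\in\cB'}(\delta_i-\mu)f_i^2+\frac14\sum_{i\notin\cB'}\Delta_if_i^2+|\mu|\big(1-\|f_{\cB'}\|_2^2\big)\le o(\log n).
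\]
Hence $\|u_\cB\|_2\to1$, and $g=f_{\cB^c}$ satisfies $\sum_i\Delta_ig_i^2=o(\log n)$.

The entries of $N\Delta^{-1/2}$ have variance $O(1/n)$ and size $O(1/\sqrt{\log n})$. Applying Lemma \ref{known}(c) to the symmetric dilations of its two triangular parts gives $\|N\Delta^{-1/2}\|=O(1)$. Therefore $\|Ng\|_2^2=o(\log n)$.

Let $j$ be a neighbor of $i\in\cB$ on the other side of the split. By (b), $j\notin\cB$ and $i$ is its only neighbor in $\cB$. Since $p^*\le n^{-1/2-c}$, both $(Pg)_j$ and $d_j\|u-f\|_\infty$ are $O(n^{-c})$. The eigenvalue equation at $j$ therefore reads
\[
(d_j-\lambda)u_j=u_i+(Ng)_j+O(n^{-c}),\qquad\text{with }d_j>\lambda .
\]
If the split were exact, $u_i$ and $u_j$ would have opposite signs, which forces $|u_i|\le|(Ng)_j|+O(n^{-c})$. There are $O(n^c\log n)$ such pairs, and their units $j$ are distinct. Squaring, summing and using (c) gives $c'\|u_\cB\|_2^2\log n\le o(\log n)$, a contradiction. \qed

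\subsection{Proof of Proposition \ref{tight}}
(1) Exchanging the leaves $01$ and $1$ changes the first split and alters the law of exactly $2k^2$ pairs. For each such pair the Hellinger affinity is at least $1-(p_0-q)^2/p_0\ge\exp(-2(p_0-q)^2/p_0)$. By Le Cam's inequality, the larger of the two error probabilities is at least one quarter of the squared affinity of the two models. This is the stated bound.

(2) Here $\Delta_{\min}\sim k^{3/4}$ and $p-q=c_0k^{-3/4}$, which gives the claims about \eqref{three}. Decompose $\one^\perp=\mathcal U\oplus\mathcal U'$, where vectors in $\mathcal U$ are constant on each leaf and vectors in $\mathcal U'$ sum to zero on each leaf. Both spaces are invariant under $H$, and $H$ has norm $\gamma_0=2c_0k^{1/4}$ on $\mathcal U$. Let $\Pi$ project onto the vectors of $\mathcal U'$ supported on $\G_{00}$. On the range of $\Pi$, $H$ has eigenvalue $(1+o(1))k^{3/4}$. On the rest of $\mathcal U'$ it is at least $k/2$.

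By Lemma \ref{known}(b), $|\mu|\le\|E\|=O_\P(\sqrt{k\log k})$. So the compression of $M-\mu$ to $\mathcal U'$ is positive definite, with inverse $k^{-3/4}(\Pi+o_\P(1))$. The projection $\bar u$ of $u$ onto $\mathcal U$ is therefore nonzero. It lies in the kernel of the Schur complement of $M-\mu$, which is positive semidefinite. Hence $\bar u$ is a bottom eigenvector of a form on $\mathcal U$ of the type
\[
g^THg+g^TEg-k^{-3/4}\big(\|\Pi Eg\|_2^2+o_\P(1)\|Eg\|_2^2\big).
\]

For a unit vector $g\in\mathcal U$ with leaf values $g_{00},g_{01},g_1$, second moments give $g^TEg=O_\P(1)$ and $\|Eg\|_2^2=O_\P(k)$. The entries of $Eg$ on $\G_{00}$ are independent and centered, with bounded fourth moments. Thus
\[
\|\Pi Eg\|_2^2=\tfrac k4\Phi(g)+o_\P(k),\qquad\Phi(g)=k\big\{(g_{00}-g_{01})^2+(g_{00}-g_1)^2\big\}.
\]
These estimates are uniform in $g$ because $\dim\mathcal U=2$. After division by $k^{1/4}$, the form is within $2c_0+o_\P(1)$ of $-\Phi/4$. The eigenvalues of $\Phi$ are $3$ and $1$, and the top eigenvector has leaf values proportional to $(2,-1,-1)$. For small $c_0$, the means of $u$ on $\G_{01}$ and on $\G_1$ therefore have the same sign, and the split is not exact. \qed

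\section{Conclusion and Discussion}
Strong consistency of recursive Fiedler splitting requires neither a bound on degree variation nor communities of linear size. It also tolerates an eigengap far smaller than the noise at a single unit. For communities of linear size, three things can make it fail: noise at individual units, too few edges between blocks to identify the tree, and a second-order bias. Each has a corresponding condition in \eqref{three}.

Some questions are left open. Our tightness examples have $\xi=O(1)$, and we do not claim that the dependence of \eqref{param} on the imbalance is optimal in every regime. Condition (ii) is necessary for failure probability $n^{-r}$, but its logarithm may be removable if failure probability $o(1)$ is enough. Theorem \ref{sharp} does not cover the boundary cases. When $J<1$, $\beta>0$ and some leaves are denser than $n^{-1/2-c}$, it shows only that $u$ is asymptotically orthogonal to $u^*$, and does not determine its signs.

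\begin{thebibliography}{99}
\small
\bibitem{AFWZ} Abbe, E., Fan, J., Wang, K., and Zhong, Y. (2020). Entrywise eigenvector analysis of random matrices with low expected rank. \emph{Annals of Statistics}, 48:1452--1474.

\bibitem{BXKS} Balakrishnan, S., Xu, M., Krishnamurthy, A., and Singh, A. (2011). Noise thresholds for spectral clustering. \emph{Advances in Neural Information Processing Systems}, 954--962.

\bibitem{BvH} Bandeira, A.~S. and van Handel, R. (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Annals of Probability}, 44:2479--2506.

\bibitem{BJK} Bhaskara, A., Jha, A.~V., Kapralov, M., Manoj, N.~S., Mazzali, D., and Wrzos-Kaminska, W. (2024). On the robustness of spectral algorithms for semirandom stochastic block models. arXiv:2412.14315.

\bibitem{CMN} Clauset, A., Moore, C., and Newman, M.~E.~J. (2008). Hierarchical structure and the prediction of missing links in networks. \emph{Nature}, 453:98--101.

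\bibitem{DLS} Deng, S., Ling, S., and Strohmer, T. (2020). Strong consistency, graph Laplacians, and the stochastic block model. arXiv:2004.09780.

\bibitem{DKGT} Dreveton, M., Kuroda, D., Grossglauser, M., and Thiran, P. (2023). When does bottom-up beat top-down in hierarchical community detection? arXiv:2306.00833.

\bibitem{HWX} Hajek, B., Wu, Y., and Xu, J. (2015). Achieving exact cluster recovery threshold via semidefinite programming: extensions. arXiv:1502.07738.

\bibitem{KK} Kawamoto, T. and Kabashima, Y. (2015). Limitations in the spectral method for graph partitioning: detectability threshold and localization of eigenvectors. arXiv:1502.06775.

\bibitem{KR} Klein, T. and Rio, E. (2005). Concentration around the mean for maxima of empirical processes. \emph{Annals of Probability}, 33:1060--1077.

\bibitem{Lei} Lei, L. (2019). Unified $\ell_{2\to\infty}$ eigenspace perturbation theory for symmetric random matrices. arXiv:1909.04798.

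\bibitem{LLL} Lei, L., Li, X., and Lou, X. (2020). Consistency of spectral clustering on hierarchical stochastic block models. arXiv:2004.14531.

\bibitem{Li} Li, T., Lei, L., Bhattacharyya, S., Van den Berge, K., Sarkar, P., Bickel, P.~J., and Levina, E. (2018). Hierarchical community detection by recursive partitioning. arXiv:1810.01509.

\bibitem{LWW} Liu, F., Wang, K., and Wang, W. (2026). Geometric bias in eigenspace perturbation under random heterogeneous noise. arXiv:2606.11263.

\bibitem{Marton} Marton, K. (1996). A measure concentration inequality for contracting Markov chains. \emph{Geometric and Functional Analysis}, 6:556--571.

\bibitem{Tropp} Tropp, J.~A. (2015). An introduction to matrix concentration inequalities. \emph{Foundations and Trends in Machine Learning}, 8:1--230.

\bibitem{vLBB} von Luxburg, U., Belkin, M., and Bousquet, O. (2008). Consistency of spectral clustering. \emph{Annals of Statistics}, 36:555--586.
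\end{thebibliography}

\end{document}
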